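\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ques}[dfn]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\BB}{\overline{\mathbb{H}^3}}
\newcommand{\Sph}{\partial\mathbb{H}^3}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A Short Proof of the Delzant--Potyagailo Inequalities
for Hyperbolic 3-Manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a direct proof that the volume of a finite volume
hyperbolic 3-manifold and the relative complexity of its fundamental
group agree up to a universal factor.
\end{abstract}

\section{Introduction.}

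\noindent{\bf Volume and complexity of groups.} The fundamental group of
a hyperbolic 3-manifold $M$ of finite volume determines $\Vol(M)$, and
one would like to estimate this volume from a presentation. A convenient
measure of size is T.~Delzant's invariant $T(G)$, the least number of
triangles in a triangular presentation complex of $G$ \cite{De}.
D.~Cooper proved that $\Vol(M)\le\pi\, T(\pi_1M)$ for closed $M$
\cite{C}. An isoperimetric inequality of I.~Agol and Y.~Liu
\cite[Lemma 4.4]{AL} extends this to manifolds with cusps, as noted in
\cite{Yo}.

No reverse inequality holds, since Dehn filling produces infinitely many
groups with bounded volume \cite{Th}. T.~Delzant and L.~Potyagailo
\cite{DePo} obtained a two-sided comparison by using a relative
invariant.

\begin{dfn}
Let $E$ be a family of subgroups of $G$. Consider the simplicial actions
of $G$ on simply connected 2-complexes in which each vertex stabilizer
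is trivial or belongs to $E$. Then $T(G,E)$ is the least number of
orbits of triangles in such an action.\footnote{Complexes are made of
simplices, and faces of one simplex may be identified; our proofs apply
equally if this is forbidden. A strict reading of the words ``less
than'' in the definition of \cite{DePo} would add $1$ to $T$. Since
$T\ge1$ by Theorem B, this would at most double the constant in
Theorem A.}
\end{dfn}

\noindent{\bf Main Results.} Throughout, $M=\HH/G$ is a complete
hyperbolic 3-manifold of finite volume. It may have cusps and need not
be orientable. Let $\mu$ be the Margulis constant. The family $E_\mu$
consists of the parabolic subgroups of $G$ and of the cyclic loxodromic
subgroups of translation length less than $\mu$. We reprove both
theorems of \cite{DePo}.

\begin{thmA}
For some constant $C$ independent of $M$,
$$C^{-1}\,T(G,E_\mu)\le \Vol(M)\le C\,T(G,E_\mu).\eqno(*)$$
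\end{thmA}

\noindent The upper bound for the volume is a special case of the second
theorem.

\begin{thmB}[Generalized Cooper inequality]
Every family $E$ of elementary subgroups of $G$ satisfies
$$\Vol(M)\le\pi\, T(G,E).\eqno(**)$$
\end{thmB}

In \cite{DePo}, Theorem B is reduced to Cooper's inequality by a
simplicial blow-up, which rebuilds the complex near each singular vertex
and controls the added area. The left-hand side of $(*)$ is proved there
by doubling the thick part of $M$. That argument uses the hyperbolicity
of the complement of the short geodesics, Mostow rigidity, Delzant's
theorem on rigid reduced splittings \cite{De}, and a comparison of $T$
before and after drilling.

The proof below uses none of these, nor Cooper's inequality itself. For
Theorem B we map the given complex to $\HH$ by ideal triangles and do
not resolve its singular vertices. A linking number shows that the
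stabilizer of each complementary region fixes a point at infinity.
Flowing away from these points expands volume, and this gives $(**)$.
For the left-hand side of $(*)$ we take a single nerve, in which the
lifts of the tubes and cusps are vertices.

Several ideas are borrowed. The plan of straightening a 2-complex and
bounding the complementary regions by its area is Cooper's. For free
actions and closed $M$ he shows that every essential loop meets the
complex (see \cite[Proposition 2.2]{Wh}), and regions with elementary
group appear in \cite[\S4]{AL}. Sending vertices to fixed points at
infinity is taken from \cite{DePo}, and goes back to Thurston's spinning
\cite{Th}. The flow is a form of the classical divergence proof of the
linear isoperimetric inequality (compare \cite{Ya}). N.~Lazarovich
\cite{La} also uses the topology of the boundary to show that an
equivariant map cannot miss a given set. Counting by nets in the thick
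part is standard \cite{Th,Ge,KR}, and is used in \cite{DePo} too. What
we add is the linking argument of Proposition \ref{link}, which treats
cusps and vertex stabilizers at once, and the way these pieces are put
together.

Section 2 lists the textbook facts that we assume and proves two small
lemmas. Theorems B and A are proved in Sections 3 and 4 respectively,
and Section 5 contains some comments.

\section{Preliminary results.}

Unless stated otherwise we use the Klein model. Thus $\BB=\HH\cup\Sph$
is the closed unit ball of $\mathbb R^3$, convex sets are Euclidean
convex sets, and isometries respect convex hulls. The letter $d$ denotes
hyperbolic distance, and $N_t(X)$ is the open $t$-neighborhood of
$X\subset\HH$. Let $\Fix\subset\Sph$ be the set of fixed points of
nontrivial elements of $G$. A loxodromic element $h$ has fixed points
$h^\pm$, and $h^k\to h^\pm$ as $k\to\pm\infty$, uniformly on compact
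subsets of $\BB\setminus\{h^\mp\}$.

We assume the following facts about the torsion-free lattice $G$; see
\cite[Chapters 5, 6 and 12]{Ra}.

\begin{itemize}
\item[(F1)] A subgroup of $G$ is elementary if and only if it fixes a
point of $\Sph$. Nontrivial elements with one common fixed point have
the same fixed points. The maximal elementary subgroups are the
stabilizers of the points $p\in\Fix$. Each is either cyclic loxodromic,
or parabolic and cocompact on the horospheres centered at $p$. A
non-elementary subgroup contains two loxodromic elements with no common
fixed point.

\item[(F2)] The closure $D\subset\BB$ of a Dirichlet domain of $G$ is
the convex hull of finitely many vertices, which lie in $\HH\cup\Fix$.
Its translates form a locally finite tiling of $\HH$. The set $S$ of
elements $s$ such that $D$ and $sD$ share a 2-face is finite and
generates $G$.

\item[(F3)] (Margulis Lemma) For each $x\in\HH$, the elements $g\in G$
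with $d(x,gx)<\mu$ generate an elementary group.
\end{itemize}

\begin{lem}\label{lox}
Let $H<G$ be non-elementary and let $V\subset\BB$ be finite. Then $H$
contains a loxodromic element $h$ with $h^+,h^-\notin GV$.
\end{lem}

\begin{proof}
By (F1), the axes of elements of $G$ having an endpoint in $GV$ are the
lifts of finitely many closed geodesics. So they form a locally finite
family. Take loxodromic $a,b\in H$ with no common fixed point. Given
small discs about $b^-$ and $a^+$, for large $k$ the element $a^kb^k$
maps the complement of the first into the second. Hence it is
loxodromic, and its axis tends to the geodesic $(b^-,a^+)$ as
$k\to\infty$. This geodesic shares exactly one endpoint with the axis of
$a$, so it is not an axis, by (F1). Therefore the axis of $a^kb^k$ is
outside our locally finite family for large $k$.
\end{proof}

\begin{lem}\label{edge}
Let $e$ be the geodesic joining two given points of $\HH\cup\Fix$. The
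image of $N_t(e)$ in $M$ has volume $o(t)$ as $t\to0$.
\end{lem}

\begin{proof}
The $t$-neighborhood of a segment of length $L$ has volume
$O((L+1)t^2)$. So we may assume that $e$ is a ray ending at $p\in\Fix$,
and discard its initial segment of length $\log(1/t)$. In the upper
half-space with $p=\infty$, what remains is vertical and starts at
height $c/t$, for a constant $c>0$. If $p$ is an endpoint of an axis,
the $t$-neighborhood of this tail is within $O(t)$ of the axis, so it
projects into an $O(t)$-neighborhood of a closed geodesic. If $p$ is
parabolic, it lies above height $ce^{-t}/t$, and the stabilizer of $p$
is cocompact on horizontal planes. In both cases its image in $M$ has
volume $O(t^2)$.
\end{proof}

\section{Proof of the generalized Cooper inequality.}

Let $G$ act simplicially on a simply connected 2-complex $P$, with
elementary vertex stabilizers and $n<\infty$ orbits of triangles.
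Theorem B asserts that $\Vol(M)\le\pi n$.

Fix a vertex $v\in P$. Choose a finite connected subcomplex $P_0$
containing $v$, the vertices $sv$ $(s\in S)$, and a triangle from each
orbit. The subcomplex $GP_0$ is connected because $S$ generates $G$. It
is simply connected because $P$ is obtained from it by adding only
vertices and edges. So we may assume that $P=GP_0$.

Each vertex stabilizer fixes a point of $\Fix$, so there is an
equivariant map $f:P^{(0)}\to\Fix$. Extend it affinely over each simplex
to a continuous map $f:P\to\BB$. The image of a simplex $\sigma$ is the
convex hull of the images of its vertices. It is therefore an ideal
triangle, a geodesic or an ideal point, and $f(g\sigma)=gf(\sigma)$ as
sets.

Let $V\subset\HH\cup\Fix$ be the finite set consisting of $f(P_0^{(0)})$
and the vertices of $D$, and let $K\subset\BB$ be its convex hull. Take
all the ideal triangles $f(\sigma)$, together with all $G$-translates of
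the geodesics joining two points of $V$. Let $Y$ be the closure in $\HH$
of their union. Then $Y$ is $G$-invariant, and
$$D\cup f(P_0)\subset K,\qquad K\cap\Sph\subset V,\qquad
f(P)\subset Y\cup GV.\eqno(1)$$
The only topology in the proof is the following statement.

\begin{prop}\label{link}
The stabilizer in $G$ of each component $U$ of $\HH\setminus Y$ is
elementary.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lox} there is a loxodromic element $h$ with
$hU=U$ and $h^\pm\notin GV$. Choose a path $\alpha\subset U$ from a
point $x$ to $hx$. The paths $h^k\alpha$ $(k\in\mathbb Z)$ and the
points $h^\pm$ make up a path $\ell$ in $\BB$ from $h^-$ to $h^+$. By
(1), $\ell$ is disjoint from $f(P)$. We will find a circle which links
$\ell$ and can nevertheless be contracted away from $\ell$.

\medskip
\noindent{\bf Step 1.} {\it Only finitely many translates of $K$ meet
$\alpha$.}

\smallskip\noindent
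Otherwise there are points $y_j\in K\cap g_j\alpha$ with distinct
$g_j\in G$. They leave every compact subset of $\HH$, so a subsequence
tends to an ideal vertex $p$ of $K$. In the upper half-space with
$p=\infty$, the set $K$ lies over a bounded region, so the heights of
these points tend to infinity. Hence their distance to the geodesic
joining $p$ to another point of $V$ tends to $0$. This geodesic lies in
$Y$, whereas $d(y_j,Y)\ge d(\alpha,Y)>0$.

\medskip
\noindent{\bf Step 2.} {\it Choice of the circle.}

\smallskip\noindent
Let $Z$ be the union of $\{h^+,h^-\}$ and of all translates of $K$ that
meet $\ell$. It contains $\ell$, since the translates of $K$ cover
$\HH$. If $K'$ is the union of the translates meeting $\alpha$, then
$$Z=\{h^+,h^-\}\cup\bigcup_{k\in\mathbb Z}h^kK'.$$
The set $K'$ is compact by Step 1, and it avoids $h^+$ and $h^-$. Thus
$h^kK'\to h^\pm$ as $k\to\pm\infty$, and $Z$ is compact. Moreover
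$Z\cap\Sph$ is countable by (1). There are uncountably many disjoint
round circles in $\Sph$ separating $h^-$ from $h^+$, so one of them, say
$c$, misses $Z$.

Close up $\ell$ in $\mathbb R^3\cup\{\infty\}$ by the outward radial
rays from $h^-$ and $h^+$. The resulting loop has linking number $\pm1$
with $c$. Indeed, the straight-line homotopy from $\ell$ to the chord
$[h^-,h^+]$ avoids $c$, and this chord crosses the flat disc bounded by
$c$ exactly once. Consequently $c$ is not contractible in
$\BB\setminus\ell$.

\medskip
\noindent{\bf Step 3.} {\it The circle $c$ is contractible in
$\BB\setminus\ell$.}

\smallskip\noindent
As $Z$ is compact, a small homotopy avoiding $Z$ moves $c$ to a
polygonal loop in $\HH$ in general position with respect to the tiling
of (F2). This loop is a concatenation $c_1\cdots c_m$, where
$c_i\subset g_iD$ and $g_i^{-1}g_{i+1}\in S\cup\{1\}$, with indices
modulo $m$. The convex set $g_iK$ contains $c_i$, so it is not contained
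in $Z$. By the definition of $Z$, it is disjoint from $\ell$.

Join $g_iv$ to $g_{i+1}v$ by a path $\beta_i$ in $g_iP_0$. Then
$\beta=\beta_1\cdots\beta_m$ is a loop in $P$. By (1), both $c_i$ and
$f\circ\beta_i$ lie in $g_iK$. So the straight-line homotopy from
$c_1\cdots c_m$ to $f\circ\beta$ avoids $\ell$. Finally, $P$ is simply
connected, so $f\circ\beta$ contracts in $f(P)$, which also avoids
$\ell$. This proves Step 3 and contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $w(t)=\Vol(N_t(Y)/G)$. We bound $w(t)$ from above and from below.

A point at distance less than $t$ from an ideal triangle is either at
distance less than $t$ from a side, or on a perpendicular of length less
than $t$ erected on the triangle. The triangle has area $\pi$, so points
of the second kind fill a volume $\pi\int_{-t}^t\cosh^2 u\,du$. Modulo
$G$, the definition of $Y$ involves at most $n$ triangles and finitely
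many geodesics, among which are the sides of the triangles. Taking the
closure does not change $N_t$. Hence Lemma \ref{edge} gives
$$w(t)\le 2\pi n t+o(t).\eqno(2)$$

By Proposition \ref{link} and (F1), we can assign a point
$\xi_U\in\Sph$ to each component $U$ of $\HH\setminus Y$ in such a way
that $\xi_{gU}=g\xi_U$. Let $0<u<t$. For $x\in U$ with $d(x,Y)>u$, let
$\varphi(x)$ be the point reached by moving a distance $u$ from $x$,
directly away from $\xi_U$. This point is still in $U$. In the upper
half-space with $\xi_U=\infty$, we have
$$\varphi(x_1,x_2,x_3)=(x_1,x_2,e^{-u}x_3).$$
So $\varphi$ is injective, and it multiplies the volume element
$x_3^{-3}dx_1dx_2dx_3$ by $e^{2u}$. Being equivariant, it induces an
injection of $M\setminus(N_t(Y)/G)$ into $M$ which multiplies volume by
the same factor. Thus $e^{2u}(\Vol(M)-w(t))\le\Vol(M)$, and letting
$u\to t$ we get
$$(1-e^{-2t})\Vol(M)\le w(t).\eqno(3)$$
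Combine (2) and (3), divide by $2t$, and let $t\to0$. The result is
$\Vol(M)\le\pi n$.
\end{proof}

\section{Proof of Theorem A.}

Theorem B with $E=E_\mu$ gives $\Vol(M)\le\pi\,T(G,E_\mu)$. For the
other inequality we have to exhibit a complex with few orbits of
triangles. We use the following well-known lemma, which makes no
assumption on the intersections of the sets.

\begin{lem}\label{nerve}
The nerve of a locally finite cover of $\HH$ by nonempty connected open
sets is simply connected.
\end{lem}

\begin{proof}
The nerve is connected because $\HH$ is. A partition of unity gives a
continuous map $\psi$ to the nerve such that $\psi(x)$ lies in the
simplex $\sigma(x)$ spanned by the sets containing $x$. Consider an edge
loop with vertices $O_1,\dots,O_m$. Choose $x_i\in O_i\cap O_{i+1}$ and
join $x_{i-1}$ to $x_i$ by an arc in $O_i$. These arcs form a loop
$\gamma$, and $\psi$ maps the $i$-th arc into the closed star of $O_i$.
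Slide each $\psi(x_i)$ inside $\sigma(x_i)$ to the midpoint of the edge
$O_iO_{i+1}$. Since stars are contractible, we see that
$\psi\circ\gamma$ is homotopic to the edge loop. But $\gamma$ contracts
in $\HH$.
\end{proof}

\begin{proof}[Proof of the left-hand side of $(*)$]
Put $r=\mu/4$, and let $b(\rho)$ be the volume of a ball of radius
$\rho$ in $\HH$. For a maximal elementary subgroup $H<G$, define the
open set
$$W_H=\{x\in\HH:\ d(x,hx)<2r\text{ for some }h\in H\setminus\{1\}\}.$$
We consider only those $H$ for which $W_H\neq\emptyset$; they belong to
$E_\mu$. These sets have three properties.

\begin{itemize}
\item[a)] {\it A ball $B(x,r)$ meets $W_H$ for at most one $H$.} If it
meets $W_H$, some nontrivial element of $H$ moves $x$ by less than
$4r=\mu$. By (F3) and (F1), this determines $H$.

\item[b)] {\it The stabilizer of $W_H$ is $H$.} We have
$gW_H=W_{gHg^{-1}}$, so by a) the stabilizer is the normalizer of $H$.
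The normalizer preserves the finite set of fixed points of $H$. Hence it
is elementary, and equal to $H$.

\item[c)] {\it $W_H$ is connected.} Let $p\in\Sph$ be fixed by $H$.
Along a ray ending at $p$, the displacement of any $h\in H$ is convex
and bounded, hence non-increasing. So for each $x\in W_H$, the set $W_H$
contains $N_\varepsilon([x,p))$ for some $\varepsilon>0$. Any two rays
ending at $p$ come arbitrarily close to each other, and c) follows.
\end{itemize}

Consider the $G$-invariant subsets $\A$ of $\HH\setminus\bigcup W_H$
whose points are at mutual distance at least $r$. For such a set the
balls $B(a,r/2)$, $a\in\A$, are disjoint and freely permuted by $G$, so
$$|\A/G|\le\Vol(M)/b(r/2).$$
Choose $\A$ maximal. Then the balls $B(a,r)$ and the sets $W_H$ cover
$\HH$. Indeed, the orbit of an uncovered point would be $2r$-separated,
and could be added to $\A$. This cover is $G$-invariant, and it is
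locally finite by a).

Let $P$ be the 2-skeleton of its nerve. It is simply connected by c) and
Lemma \ref{nerve}. Its vertex stabilizers are trivial or, by b), belong
to $E_\mu$.

It remains to count triangles. Put $q=b(5r/2)/b(r/2)$. If $B(a',r)$
meets $B(a,r)$, then $B(a',r/2)\subset B(a,5r/2)$. So $B(a,r)$ meets at
most $q-1$ other balls of the cover, and at most one set $W_H$. It is
therefore a vertex of at most $q^2/2$ triangles. Since the sets $W_H$
are pairwise disjoint, every triangle has a ball among its vertices.
Hence
$$T(G,E_\mu)\le\frac{q^2}{2}\,|\A/G|\le C_0\Vol(M),\qquad
C_0=\frac{b(5\mu/8)^2}{2\,b(\mu/8)^3}.$$
This proves Theorem A with $C=\max(\pi,C_0)$.
\end{proof}

\section{Concluding remarks and questions.}

The argument of Section 3 gives slightly more than Theorem B.

\begin{rem}\rm
The bound $\Vol(M)\le\pi n$ still holds if $P$, instead of being simply
connected, is connected and has $H_1(P;k)=0$ for some field $k$. This
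hypothesis passes to $GP_0$, which contains all the triangles. In Step 3
the loop $\beta$ then bounds over $k$, so the linking number of Step 2
vanishes in $k$. This is again a contradiction, as that number is
$\pm1$.
\end{rem}

Section 3 uses the dimension in two ways: triangles are hypersurfaces,
and a circle can link a path. So it does not answer the question, raised
in \cite{DePo}, of whether $T(G)$ bounds the volume linearly in higher
dimensions.

In dimension 3, the estimate (3) discards all of $N_t(Y)$, as though the
flow ran perpendicularly into every triangle from both sides. This
suggests asking:

\begin{ques}
What is the smallest constant that can replace $\pi$ in $(**)$?
\end{ques}

\end{document}
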